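\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\Ass}{\mathcal A\mathit{ss}}
\newcommand{\bfk}{\mathbf k}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}

\title{Associahedra, rooted forests and\\ products of $A_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Markl and Shnider on
tensor products of $A_\infty$-algebras. The explicit diagonal of the
associahedra turns out to be a sum over rooted forests, and a single
exchange of arrows shows that it is a chain map over the integers.
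A co-associative diagonal cannot exist, because two vertices of a
pentagon never touch all five edges.
\end{abstract}

{\small\noindent
\begin{tabular}{@{}l@{\ }l}
{\bf Contents:}
&\ref{intro}. Introduction -- page~\pageref{intro}\\
&\ref{calculus}. Calculus of brackets and arrows -- page~\pageref{calculus}\\
&\ref{chains}. The chains $D_n$ -- page~\pageref{chains}\\
&\ref{diagonal}. The diagonal and the Tamari order -- page~\pageref{diagonal}\\
&\ref{pentagon}. Non-existence of co-associative diagonals -- page~\pageref{pentagon}\\
&\ref{postponed}. Postponed proofs -- page~\pageref{postponed}
\end{tabular}}

\section{Introduction}\label{intro}

Let $V$ and $W$ be $A_\infty$-algebras. The complex $V\ot W$ has an
obvious binary product, and one wants universal formulas for higher
products that complete it to an $A_\infty$-structure.

The question is best asked about the operad $\A$ that governs
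$A_\infty$-algebras, whose component $\A(n)$ is the cellular chain
complex of the associahedron $K_n$. Write $c(n)$ for the top cell of
$K_n$. A \emph{diagonal} is a morphism of dg-operads
$\Delta:\A\to\A\ot\A$ with $\Delta(c(2))=c(2)\ot c(2)$; the last
condition says that $\Delta$ induces the standard diagonal on the
associative operad $\Ass=H_*(\A)$. Since $\A\ot\A$ acts on $V\ot W$,
a diagonal gives a tensor product, functorial for strict morphisms.

The first explicit diagonal is due to Saneblidze and Umble~\cite{SU}.
Markl and Shnider~\cite{MS} proved two things. First, with suitable
signs,
\begin{equation}\label{magic}
\Delta(c(n))=
\sum_{\substack{U_{\max}\le T_{\min}\\ \dim U+\dim T=n-2}}\pm\, U\ot T
\end{equation}
defines a diagonal over the integers. Here $U$ and $T$ are faces of
$K_n$, and the top vertex of $U$ is compared with the bottom vertex of
$T$ in the Tamari order. Second, no diagonal is co-associative. We
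reprove these results as Theorems~\ref{main} and~\ref{nonassoc}.

The existing proofs of~(\ref{magic}) go through an auxiliary
structure. In~\cite{MS} the cubical diagonal is transferred from the
$W$-construction along two chain maps, one of which is verified by a
double induction. Masuda, Thomas, Tonks and Vallette~\cite{MTTV} use
fiber polytopes and weighted realizations of $K_n$; signs in that
setting are treated in~\cite{LA,LAM}. Saneblidze and
Umble~\cite{SU,SU2} descend from the permutahedra, and
Amorim~\cite{Am} uses homotopy transfer. There is also a simplicial
construction of a diagonal by Loday~\cite{Lo}.

We work directly in $\A\ot\A$. Draw each bracket of $U$ as an arrow
pointing left and each bracket of $T$ as an arrow pointing right. The
pairs in~(\ref{magic}) are then exactly the forests rooted at the first
and the last leaf. The differential adds one arrow to a forest. The
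terms without a cycle cancel in pairs, and a cycle can only be a
bracket common to $U$ and $T$, that is, an operadic composition. The
signs come from listing the arrows in the order of their sources. They
are the only possible ones (Proposition~\ref{unique}), so this is the
diagonal of~\cite{MS}, signs included.

The non-existence proof in~\cite[Section~6]{MS} classifies the
candidates in arity three and then eliminates a $35$-parameter
perturbation of~(\ref{magic}) in arity four, assuming at one point that
the characteristic is not two. Later papers such as~\cite{LAM,LOT}
quote that proof, and we know of no other. The proof in
Section~\ref{pentagon} is one application of the Leibniz rule. It needs
no formula for any diagonal and works over every nonzero commutative
ring.

Several ingredients are borrowed. The orientation conventions are those
of~\cite{MS}. We were led to forests by reading the displacement rule
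of Fulton and Sturmfels~\cite{FS}, the dual form of the method
of~\cite{MTTV}, as a condition on flows. Fang, Fusy and
Nadeau~\cite{FFN} proved that two binary trees form a Tamari interval
if and only if a certain two-sided arc diagram is a tree;
Proposition~\ref{tamari} is a close relative of their criterion, for a
different diagram. Adding an arrow to a rooted forest and looking for
a cycle is familiar from proofs of the Markov chain tree theorem, and
Section~\ref{pentagon} is an instance of the Peirce decomposition of an
algebra. The only theorem we use without proof is the classical
description of the Tamari order by bracket vectors~\cite{HT}. It serves
only to rewrite our formula in the form~(\ref{magic}).

\section{Calculus of brackets and arrows}\label{calculus}

We work over a nonzero commutative ring $\bfk$, for instance
$\mathbb Z$. Operads are non-$\Sigma$ and start in arity two. Intervals
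are intervals of integers.

A \emph{bracket} in $[1,n]$ is an interval $[a,b]\subsetneq[1,n]$ with
$a<b$. Two intervals \emph{cross} if they meet and neither contains the
other. Note that $[a,b]$ and $[b,c]$ cross when $a<b<c$. An internal
edge of a planar rooted tree determines the bracket formed by the
leaves it carries. We thus regard a \emph{tree} $T$ with $n$ leaves as
a set of pairwise non-crossing brackets in $[1,n]$. It labels a cell of
$K_n$ of dimension $n-2-|T|$.

Whenever a bracket $I=[a,b]$ is given, we put
\[
s:=b-a+1,\qquad r:=n-s+1 .
\]
Any other bracket that does not cross $I$ is either \emph{inner}, that
is, properly contained in $I$, or \emph{outer}, that is, disjoint from
$I$ or properly containing it. Collapsing $I$ to a point identifies
the outer brackets with the brackets in $[1,r]$. Translation identifies
the inner brackets with the brackets in $[1,s]$. Both identifications
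respect crossing, and an inner bracket never crosses an outer one. A
bar will denote the relabeling of brackets in $[1,r]$ as outer
brackets, and a tilde the relabeling of brackets in $[1,s]$ as inner
ones.

In this notation the definition of $\A$ reads as follows,
see~\cite[Section~3]{MS}. The module $\A(n)$ is the exterior algebra on
symbols $e_I$, one for each bracket, modulo the products of crossing
brackets. Its nonzero monomials are the oriented cells, and $c(n)=1$.
The differential $\partial$ is left multiplication by $\sum_Ie_I$. The
composition of cells $u\in\A(r)$ and $v\in\A(s)$ is
\begin{equation}\label{circ}
u\circ_av=(-1)^{r\dim v+a(s+1)}\,\bar u\,\tilde v\,e_I .
\end{equation}
As a graded operad, $\A$ is free on the corollas $c(n)$, and
by~(\ref{circ})
\begin{equation}\label{dc}
\partial c(n)=\sum_{I=[a,b]}(-1)^{a+s(r-a)}\,c(r)\circ_ac(s).
\end{equation}

We now describe $\A\ot\A$ in the same manner. A bracket $[a,b]$ is the
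\emph{span} of two \emph{opposite arrows}, the leftward $b\to a$ and
the rightward $a\to b$.

\begin{definition}
A \emph{diagram} on $[1,n]$ is a set of arrows in which no two arrows
of the same direction have crossing spans. Equivalently, it is a pair
of trees $(U,T)$, where $U$ consists of the spans of the leftward
arrows and $T$ of the spans of the rightward ones.
\end{definition}

Let $E_n$ be the exterior algebra on symbols $z_{ij}$, one for each
arrow $i\to j$, modulo the monomials that are not diagrams. For a
monomial $u\in\A(n)$, let $u^{\leftarrow}$ and $u^{\rightarrow}$ be
obtained by replacing each $e_{[a,b]}$ by $z_{ba}$ and by $z_{ab}$,
respectively. We identify $\A(n)\ot\A(n)$ with $E_n$ by
\begin{equation}\label{ident}
u\ot t=(-1)^{nq}\,u^{\leftarrow}t^{\rightarrow},
\quad\text{where $q$ is the number of factors of $t$.}
\end{equation}
Bar and tilde act on an arrow by relabeling its span and keeping its
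direction.

\begin{lemma}\label{dictionary}
The differential of $E_n$ is left multiplication by the sum of all
$z_{ij}$. The composition of $\xi\in E_r$ and $\eta\in E_s$ is
\[
\xi\circ_a\eta=(-1)^{(r-1)(s-1)}\,z_{ba}z_{ab}\,\bar\xi\,\tilde\eta .
\]
\end{lemma}

\begin{proof}
Let $u,t,v,w$ be monomials with $p,q,p',q'$ factors. In arity $n$ we
have $\partial(u\ot t)=\partial u\ot t+(-1)^{n+p}u\ot\partial t$. In
the second term, $(-1)^n$ is absorbed by~(\ref{ident}), and $(-1)^p$ by
moving the new factor to the front. This proves the first claim.

Now let $\xi=u\ot t$ and $\eta=v\ot w$, so that
$\xi\circ_a\eta=(-1)^{\dim t\dim v}(u\circ_av)\ot(t\circ_aw)$. Modulo
two, the exponent of the sign in the second claim is
\[
\underbrace{(r+q)(s+p')}_{\dim t\,\dim v}
+\underbrace{r(p'+q')}_{\text{(\ref{circ}), twice}}
+\underbrace{n(q+q'+1)+rq+sq'}_{\text{(\ref{ident}), three times}}
+\underbrace{q+q'+p'q}_{\text{reordering}} .
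\]
Since $n=r+s-1$, this is congruent to $rs+n\equiv(r-1)(s-1)$.
\end{proof}

\section{The chains $D_n$}\label{chains}

We call $1$ and $n$ the \emph{roots} of $[1,n]$. Paths and cycles
follow the direction of the arrows and do not revisit points.

\begin{lemma}\label{cycles}
Every cycle in a diagram is a pair of opposite arrows. No path leads
from one root to the other.
\end{lemma}

\begin{proof}
Consecutive arrows of the same direction would have crossing spans, so
directions alternate along a cycle. Take a shortest arrow of the cycle.
By symmetry we may assume that it is leftward, say $b\to a$. It is
preceded by some $c\to b$ and followed by some $a\to d$, where
$c\le a<b\le d$. The spans $[c,b]$ and $[a,d]$ of these rightward
arrows meet, so one contains the other. Hence $c=a$ or $d=b$, and the
cycle is $a\to b\to a$.

This argument remains valid if we admit arrows with span $[1,n]$, which
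crosses nothing. A path between the roots in a diagram has at least two
arrows, so such an extra arrow would close it to a cycle of length at
least three, which is impossible.
\end{proof}

\begin{definition}
A \emph{forest} is a diagram without cycles in which no arrow leaves a
root and exactly one arrow $k\to f(k)$ leaves every other point $k$.
For a forest $F$ we put
\[
z_F:=z_{2,f(2)}\,z_{3,f(3)}\cdots z_{n-1,f(n-1)},
\]
and we let $D_n\in E_n$ be the sum of $z_F$ over all forests $F$ on
$[1,n]$.
\end{definition}

In a forest, the arrows lead from every point to a root. By
Lemma~\ref{cycles}, `without cycles' can be replaced in the definition
by `without opposite arrows.' A forest has $n-2$ arrows, so the chain
$D_n$ has dimension $2(n-2)-(n-2)=n-2$.

\begin{example}\label{small}
We have $D_2=1$, $D_3=z_{21}+z_{23}$ and
\[
D_4=z_{21}z_{31}+z_{23}z_{31}+z_{24}z_{31}+z_{24}z_{32}
+z_{21}z_{34}+z_{24}z_{34}.
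\]
\end{example}

The following identity, which has the same shape as~(\ref{dc}), is
proved in Section~\ref{postponed}.

\begin{proposition}\label{boundary}
For every $n\ge2$,
\[
\partial D_n=\sum_{I=[a,b]}(-1)^{a+s(r-a)}\,
z_{ba}z_{ab}\,\overline{D_r}\,\widetilde{D_s}.
\]
\end{proposition}

\section{The diagonal and the Tamari order}\label{diagonal}

The Tamari order on binary trees is generated by the moves
$(AB)C<A(BC)$. For a tree $T$, the binary trees $T_{\max}$ and
$T_{\min}$ are obtained by replacing every vertex by a right comb
$\bullet(\bullet(\cdots))$ and by a left comb
$((\cdots)\bullet)\bullet$, respectively. We call $(U,T)$ a
\emph{matching pair} if $U_{\max}\le T_{\min}$ and
$\dim U+\dim T=n-2$.

For $1<k<n$, let $\rho_T(k)$ be the largest $b$ with $[k,b]\in T$, or
$k$ if there is none. Let $\sigma_T(k)$ be the right end of the
smallest interval in $T\cup\{[1,n]\}$ that contains $k-1$ and $k$. For
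a binary tree, $\rho=\sigma$. The criterion of Huang and
Tamari~\cite{HT} states that binary trees satisfy $S\le S'$ if and only
if $\rho_S(k)\le\rho_{S'}(k)$ for all $k$.

A bracket added in passing from $U$ to $U_{\max}$ has the same right
end as the vertex it subdivides, so $\sigma_{U_{\max}}=\sigma_U$. A
bracket added in passing from $T$ to $T_{\min}$ has the same left end
as the vertex it subdivides, so $\rho_{T_{\min}}=\rho_T$. Therefore
$U_{\max}\le T_{\min}$ if and only if
\begin{equation}\label{vectors}
\sigma_U(k)\le\rho_T(k)\quad\text{for all }1<k<n .
\end{equation}

\begin{proposition}\label{tamari}
A diagram $(U,T)$ is a matching pair if and only if it is a forest.
\end{proposition}

\begin{proof}
The condition on dimensions says that there are $n-2$ arrows. This also
holds for a forest, so we assume it.

Suppose that~(\ref{vectors}) holds, and let $1<k<n$. If no rightward
arrow leaves $k$, then $\rho_T(k)=k$, hence $\sigma_U(k)=k$, and a
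leftward arrow leaves $k$. By counting, exactly one arrow leaves each
such $k$ and none leaves a root. Assume that some $[a,b]$ lies in both
$U$ and $T$. Then $a$ and $b$ are not roots, and $a\to b$, $b\to a$ are
the only arrows leaving them. Thus $\rho_T(a)=b$. An interval of
$U\cup\{[1,n]\}$ containing $a-1$ and $a$ properly contains $[a,b]$ and
cannot end at $b$, so $\sigma_U(a)>b$, contrary to~(\ref{vectors}).
Hence there are no opposite arrows, and we have a forest.

Suppose that~(\ref{vectors}) fails at $k$, and put $l:=\rho_T(k)$. Then
$1<k\le l<\sigma_U(k)\le n$, so $[k,l]$ contains no root. No leftward
arrow escapes from $[k,l]$, since its span would give
$\sigma_U(k)\le l$. No rightward arrow escapes either, since its span
would start at $k$ and contradict the choice of $l$, or else cross the
bracket $[k,l]\in T$. No root can be reached from $k$, so the diagram
is not a forest.
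\end{proof}

In a matching pair, the brackets of $U$ therefore have distinct right
ends, and those of $T$ have distinct left ends. Let $\omega_U$ be the
product of the $e_I$, $I\in U$, in the order of increasing right ends,
and let $\omega_T$ be the product of the $e_I$, $I\in T$, in the order
of increasing left ends. Let $\iota(U,T)$ be the number of pairs
$[a,b]\in U$, $[c,d]\in T$ with $c<b$.

\begin{theorem}\label{main}
There is a diagonal $\Delta:\A\to\A\ot\A$ given by
\[
\Delta(c(n))=(-1)^{\binom{n-1}2}D_n
=\sum_{(U,T)}(-1)^{\binom{n-1}2+n|T|+\iota(U,T)}\;\omega_U\ot\omega_T,
\]
where the sum is over all matching pairs of trees with $n$ leaves.
\end{theorem}

\begin{proof}
The two expressions agree by Proposition~\ref{tamari}
and~(\ref{ident}), because
$z_F=(-1)^{\iota(U,T)}\omega_U^{\leftarrow}\omega_T^{\rightarrow}$ for
a forest $F=(U,T)$. Since $\A$ is free, they define a morphism of
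graded operads, and $\Delta(c(2))=c(2)\ot c(2)$. As
\[
\tbinom{n-1}2=\tbinom{r-1}2+\tbinom{s-1}2+(r-1)(s-1),
\]
Proposition~\ref{boundary}, Lemma~\ref{dictionary} and~(\ref{dc}) give
\[
\partial\Delta(c(n))
=\sum_{I=[a,b]}(-1)^{a+s(r-a)}\,\Delta(c(r))\circ_a\Delta(c(s))
=\Delta(\partial c(n)).
\]
So $\Delta$ commutes with $\partial$ on generators, hence everywhere.
\end{proof}

\begin{example}
Writing $e_{ab}$ for $e_{[a,b]}$, we get from Example~\ref{small}
\begin{align*}
\Delta(c(3))&=-e_{12}\ot1+1\ot e_{23},\\
\Delta(c(4))&=e_{13}e_{12}\ot1+e_{13}\ot e_{23}+e_{13}\ot e_{24}
+e_{23}\ot e_{24}-e_{12}\ot e_{34}-1\ot e_{24}e_{34}.
\end{align*}
These are the values listed in~\cite[Section~5]{MS}, where the four
combs carry the orientations $-e_{12}$, $e_{23}$, $e_{13}e_{12}$ and
$-e_{24}e_{34}$.
\end{example}

The agreement persists in all arities, by the following complement to
Theorem~\ref{main}. Its proof is also in Section~\ref{postponed}.

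\begin{proposition}\label{unique}
The map $\Delta$ is the only diagonal whose value on each corolla is a
linear combination of matching pairs.
\end{proposition}

\section{Non-existence of co-associative diagonals}\label{pentagon}

This section uses only the definition of $\A$, and $\Delta$ now denotes
an arbitrary diagonal.

\begin{theorem}\label{nonassoc}
No diagonal on $\A$ is co-associative. More precisely, the maps
$(\Delta\ot\id)\Delta$ and $(\id\ot\Delta)\Delta$ always differ on
$\A(4)$.
\end{theorem}

\begin{proof}
Suppose that they agree. The dual of $\Delta$ then makes the cellular
cochains of the pentagon $K_4$ an associative dg-algebra, with
differential $d$. Write $X^*$ for the cochain dual to an oriented cell
$X$, the vertices being oriented as iterated compositions of $c(2)$.
This algebra has two properties.

(i) \emph{If a vertex $v$ does not lie on an edge $X$, then
$v^*X^*=X^*v^*=0$.} Indeed, every edge $Y$ is, up to sign, a
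composition of two corollas. Since $\Delta$ preserves compositions,
$\Delta(Y)$ involves only $Y$ and its endpoints.

(ii) \emph{The sum $\sum_vv^*$ over all vertices is a unit.} This sum
is the arity four part of the augmentation $\varepsilon:\A\to\Ass$.
The maps $(\varepsilon\ot\id)\Delta$ and $(\id\ot\varepsilon)\Delta$
are endomorphisms of the dg-operad $\A$ fixing $c(2)$, and any such
endomorphism is the identity. Indeed, for $n\ge3$ it sends $c(n)$ to
some $\lambda c(n)$ for degree reasons, and it fixes $\partial c(n)$ by
induction, so $\lambda=1$.

Let $P=c(4)$, so that $dX^*=\pm P^*$ for each edge $X$. Two vertices
$v$ and $w$, equal or not, lie on at most four of the five edges.
Choose an edge $X$ containing neither. By~(i) and associativity,
\[
0=d(v^*X^*)\,w^*=(dv^*)(X^*w^*)+v^*(dX^*)\,w^*=\pm\,v^*P^*w^* .
\]
By~(ii), $P^*=\sum_{v,w}v^*P^*w^*=0$, a contradiction.
\end{proof}

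\section{Postponed proofs}\label{postponed}

\begin{proof}[Proof of Proposition~\ref{boundary}]
By Lemma~\ref{dictionary}, $\partial D_n$ is the sum of the terms
$z_{ij}z_F$, where $F$ is a forest and $i\to j$ is an arrow not in $F$
such that $G:=F\cup\{i\to j\}$ is a diagram.

\medskip
\emph{Terms in which $G$ has no cycle.} The arrows of $F$ lead from $j$
to a root. If $i$ were a root, $G$ would contain a cycle or a path
between the two roots, and the latter is excluded by
Lemma~\ref{cycles}. So $F$ contains an arrow $i\to j'$, and
$F':=G\setminus\{i\to j'\}$ is again a forest. The monomials
$z_{ij}z_F$ and $z_{ij'}z_{F'}$ differ by a transposition of two
factors. These terms therefore cancel in pairs.

\medskip
\emph{Terms in which $G$ has a cycle.} The cycle uses $i\to j$, so by
Lemma~\ref{cycles} these are the terms with $j\to i$ in $F$. Fix the
span $I=[a,b]$ of $i\to j$. In any diagram $G$ containing both
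$a\to b$ and $b\to a$, each remaining arrow is outer or inner. Such
diagrams thus correspond bijectively to pairs of diagrams, $G_1$ on
$[1,r]$ and $G_2$ on $[1,s]$. The only points of $I$ at which an outer
arrow can start are $a$ and $b$. We claim that our terms correspond
bijectively to the pairs in which $G_1$ and $G_2$ are forests.

Take a term. The point $j$ is not a root, and $j\to i$ is the only
arrow of $F$ leaving it. Either $i$ is a root, or the path in $F$ from
$i$ to a root must escape from $I$ along an outer arrow, which can only
start at $i$. In both cases no inner arrow leaves $a$ or $b$, while one
leaves every other point of $I$. The collapsed point of $[1,r]$ is a
root with no outgoing arrow in the first case, and a non-root with one
outgoing arrow in the second. Finally, $G_1$ and $G_2$ have no opposite
arrows because $F$ has none. Hence both are forests.

Conversely, let $G_1$ and $G_2$ be forests. Then exactly one of the
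points $a,b$ is a root or the source of an outer arrow. By the previous
paragraph we must take this point as $i$ and the other as $j$. With
this choice, $F:=G\setminus\{i\to j\}$ has the required number of
arrows leaving each point and has no opposite arrows, so it is a
forest. This proves the claim.

It remains to reorder the factors. Put $g:=\overline{z_{G_1}}$ and
$h:=\widetilde{z_{G_2}}$; they have $r-2$ and $s-2$ factors. If $i=b$,
split $g=g'g''$ into parts with $a-2$ and $r-a$ factors. Then
\[
z_{ij}z_F=z_{ba}\,g'\,z_{ab}\,h\,g''
=(-1)^{a+s(r-a)}\,z_{ba}z_{ab}\,gh .
\]
If $i=a$, split $g=g'g''$ into parts with $a-1$ and $r-a-1$ factors.
Then
\begin{align*}
z_{ij}z_F=z_{ab}\,g'\,h\,z_{ba}\,g''
&=(-1)^{(a-1)+s+s(r-a-1)}\,z_{ab}z_{ba}\,gh\\
&=(-1)^{a+s(r-a)}\,z_{ba}z_{ab}\,gh .
\end{align*}
Summing over $G_1$, $G_2$ and $I$ gives the proposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
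Suppose that two such diagonals first differ on $c(n)$. Then $n\ge3$,
and the difference $Z$ of their values is a nonzero linear combination
of forests with $\partial Z=0$. Let $\mathcal F$ be the set of forests
occurring in $Z$. If a new arrow $\alpha$ can be added to some
$F\in\mathcal F$ to give a diagram, the resulting term of $\partial Z$
must cancel. So $F\cup\{\alpha\}$ contains a second member of
$\mathcal F$, and this member contains $\alpha$.

We show by descending induction on $k=n,\dots,2$ that
$[1,k]\in U\cup\{[1,n]\}$ for all $(U,T)\in\mathcal F$. This is clear
for $k=n$. If it holds for some $k\ge3$, then no member of $\mathcal F$
contains an arrow $k\to a$ with $1<a<k$. By the previous paragraph, no
bracket $[a,k]$ with $a>1$ belongs to $U$ or can be added to it. So the
vertex $[1,k]$ of $U$ has exactly two inputs, the second being the leaf
$k$, and $[1,k-1]\in U$.

Thus every member of $\mathcal F$ contains $k\to1$ for all $1<k<n$. By
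the mirror argument it also contains $k\to n$ for all such $k$. Two
arrows then leave the point $2$, which is impossible in a forest.
\end{proof}

\end{document}
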